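\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\K}{\mathbf{K}}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\cof}{cf}

\title{A short proof of the superstability theorem for torsion modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mazari-Armida's characterization of superstability for
Martsinkovsky-Russell torsion modules with pure embeddings. A descending chain
of low $pp$-definable subgroups yields a series that distinguishes limit models
of length $\omega$ from those of length $\omega_1$. If there is no such chain,
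the limit models are the torsion parts of explicit direct sums of finitely
presented modules, and their uniqueness is an Eilenberg swindle. The proof uses
no pure-injective envelopes and no theorem about abstract elementary classes.
\end{abstract}

\maketitle

{\let\thefootnote\relax\footnote{AMS 2020 Subject Classification:
Primary: 03C48. Secondary: 03C45, 03C60, 16D10, 20K10.}}

\section{Introduction}

Martsinkovsky and Russell \cite{maru} defined a torsion submodule $\s(N)$ for
modules $N$ over an arbitrary ring $R$. Over a commutative domain it is the
usual one. Let $K$ be the class of \emph{$\s$-torsion modules}, those with
$\s(N)=N$, and let $\K=(K,\leq_p)$ be this class with pure embeddings.
Mazari-Armida \cite{source} studied $\K$ as an abstract elementary class (AEC)
and proved the following theorem. The purpose of this note is to give a simpler
proof of it.

\medskip
\noindent\textbf{Theorem \ref{main}.} \textit{Suppose that $\s(N)$ is pure in
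$N$ for all $N$ and that $R_R$ is not absolutely pure. Then these conditions are
equivalent.
\begin{enumerate}
\item $\K$ is superstable.
\item $\K$ has uniqueness of limit models in some $\lambda\geq(|R|+\aleph_0)^+$.
\item All limit models of $\K$ are $\Sigma$-$K$-pure-injective.
\item All modules in $K$ are $\Sigma$-$K$-pure-injective.
\item All modules in $K$ are $K$-pure-injective.
\item $\K$ has uniqueness of limit models in all $\lambda\geq|R|+\aleph_0$.
\item $\K$ is $\lambda$-stable for all $\lambda\geq|R|+\aleph_0$.
\end{enumerate}}
\medskip

The proof in \cite{source} first develops a structure theory for limit models:
the long ones are relatively pure-injective, those of length $\omega$ are
countable direct sums of long ones, and all are elementarily equivalent. It
relies on pure-injective envelopes, the Schr\"oder-Bernstein theorem for
pure-injective modules \cite{gks}, the identification of Galois-types with
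$pp$-types, the stability theorem of \cite{stable}, and the general construction
of limit models from stability. Later, Mazari-Armida and Rosick\'y
\cite[5.11]{maro} showed, for a much wider family of classes, that
superstability amounts to closure of the relative injectives under direct sums.
They avoid envelopes, but use a Baer-like criterion obtained from a stable
independence relation.

We keep the hypotheses of \cite{source} and need none of this machinery. There
are two main shortcuts. First, we compare two limit models directly. A
descending chain of low $pp$-definable subgroups gives a notion of convergence
for series. Every series converges in a limit model of length $\omega_1$, while
some series diverges in a limit model of length $\omega$ (Lemma
\ref{nonunique}). Second, under (5) we write down a universal module in each
$\lambda\geq|R|+\aleph_0$, namely
\[
U_\lambda=\s\Big(\bigoplus_{F\text{ finitely presented}}F^{(\lambda)}\Big)
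\]
(Lemma \ref{explicit}). Since pure embeddings split under (5), this gives
stability and the existence of limit models at once, and Eilenberg's swindle
gives uniqueness. Apart from basic properties of purity and first-order logic,
the only input is the textbook Fact \ref{fo}, which serves only to show that (3)
is not vacuous.

Several ingredients are borrowed. Lemmas \ref{dcc} and \ref{count} are classical
arguments (see \cite[\S 3]{ziegler} and \cite[\S 2.3, \S 3.1]{prest}) that are
also used in \cite{source}. Lemma \ref{explicit} adapts Warfield's
pure-projective presentations \cite{war}. Lemma \ref{nonunique} is a diagonal
argument in the style of Chase \cite{chase}; related non-isomorphism results for
short limit models are in \cite{param} and \cite[\S 4]{bema}. Realizing small
$pp$-types in long limit models, and obtaining limit models as countable direct
sums, are ideas from \cite[\S 4]{kuma}. A Schr\"oder-Bernstein property without
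envelopes, close to Lemma \ref{swindle}, appears in \cite[\S 5]{maro}.

Section 2 fixes the definitions, Section 3 contains the algebra, and Section 4
proves the theorem. Section 5 illustrates the argument with torsion abelian
groups.

\section{Preliminaries}

\subsection{Module theory}
Fix a ring $R$ with unity and put $\kappa=|R|+\aleph_0$. Modules are left
modules unless marked otherwise, and $M^{(I)}$ is the direct sum of $|I|$ copies
of $M$.

A \emph{$pp$-formula} is a finite homogeneous linear system with some variables
existentially quantified. We write $\phi[M]$ for its solution set in $M$. Such
formulas define subgroups and are preserved by homomorphisms. A non-empty set of
the form $\theta[M,\bar a]$ is a coset of $\theta[M,\bar 0]$. A submodule $M$ of
$N$ is \emph{pure}, written $M\leq_pN$, if every finite linear system with
constants in $M$ that is solvable in $N$ is solvable in $M$. Equivalently,
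tuples from $M$ satisfy the same $pp$-formulas in $M$ and in $N$. Direct
summands and elementary submodules are pure. In particular, each $X\subseteq N$
lies in a pure submodule of size at most $|X|+\kappa$. Pushouts of pure
embeddings are pure embeddings \cite[2.1.13]{prest09}.

We use the description of $\s$ adopted in \cite{source}.

\begin{defin}
A $pp$-formula $\psi(x)$ is \emph{low} if $\psi[{}_RR]=0$. Put
$\s(N)=\bigcup\{\psi[N]:\psi\text{ low}\}$ and $K=\{N:\s(N)=N\}$. Let
$K_\lambda$ consist of the members of $K$ of cardinality $\lambda$.
\end{defin}

If $\psi$ and $\psi'$ are low, so are the formulas defining $\psi[N]+\psi'[N]$
and $r\psi[N]$. Thus $\s(N)$ is a submodule. Every homomorphism $M\to N$ maps
$\s(M)$ into $\s(N)$. Consequently $K$ is closed under direct sums, quotients
and unions of chains. It is also closed under pure submodules.

The assumptions of the theorem are in force from now on.

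\begin{hypothesis}\label{hyp}
Every module $N$ satisfies $\s(N)\leq_pN$. Moreover $R_R$ is not absolutely
pure, that is, it is a non-pure submodule of some right module $E$.
\end{hypothesis}

\begin{prop}\label{basic}
$\s(N)\in K$ for all $N$, and $K_\lambda\neq\emptyset$ for all
$\lambda\geq\kappa$.
\end{prop}
\begin{proof}
The first claim is immediate from purity. For the second, take an $m\times n$
matrix $H$ and a row $\bar r\in R^n$ such that $\bar xH=\bar r$ has a solution
$\bar e$ in $E$ but none in $R$. The formula
$\exists\bar y\,(H\bar y=0\wedge x=\bar r\bar y)$ is low, since
$\bar r\bar y=\bar eH\bar y$ for columns $\bar y$ over $R$. In $F=R^n/R^mH$ it
holds of the non-zero class of $\bar r$, with the standard generators as
witnesses. Hence $\s(F)^{(\lambda)}\in K_\lambda$.
\end{proof}

\begin{fact}\label{fo}\
\begin{enumerate}
\item (\cite[\S 5.1]{ck}) Let $T$ be a complete first-order theory with infinite
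models and let $\lambda>|T|$ be a strong limit cardinal. Then $T$ has a special
model of cardinality $\lambda$. This model is $\cof(\lambda)$-saturated, and
every model of $T$ of size at most $\lambda$ embeds elementarily into it.
\item (\cite[\S 6.3]{ck}) If $M\equiv M'$, then $M\oplus X\equiv M'\oplus X$.
\item (\cite[2.8]{prest}) A $\kappa^+$-saturated module $S$ is pure-injective,
that is, homomorphisms into $S$ extend along pure embeddings.
\end{enumerate}
\end{fact}

\subsection{Abstract elementary classes}
We need only definitions, which we state for $\K=(K,\leq_p)$.

Given $M\in K$, consider the pairs $(b,N)$ with $M\leq_pN\in K$ and $b\in N$.
Take the least equivalence relation that identifies $(b,N)$ with $(f(b),N')$
whenever $f:N\to N'$ is a pure embedding \emph{over $M$}, that is, fixing $M$
pointwise. Its classes are the \emph{Galois-types} over $M$. Clearly equivalent
pairs satisfy the same $pp$-formulas with parameters in $M$. The class $\K$ is
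\emph{$\lambda$-stable} if there are at most $\lambda$ Galois-types over each
$M\in K_\lambda$.

\begin{defin} Let $\lambda$ be an infinite cardinal.
\begin{enumerate}
\item $U\in K_\lambda$ is \emph{universal} if each member of $K$ of size at most
$\lambda$ embeds purely into $U$.
\item For $M\leq_pM'$ in $K_\lambda$, $M'$ is \emph{universal over $M$} if each
pure extension of $M$ in $K_\lambda$ embeds purely into $M'$ over $M$.
\item For a limit ordinal $\alpha<\lambda^+$, a \emph{$(\lambda,\alpha)$-limit
model} is the union of a continuous $\leq_p$-chain $(M_i)_{i<\alpha}$ in
$K_\lambda$ in which each $M_{i+1}$ is universal over $M_i$. We omit $\alpha$,
or both parameters, when they are unspecified.
\item $\K$ has \emph{uniqueness of limit models in $\lambda$} if it has exactly
one $\lambda$-limit model up to isomorphism. It is \emph{superstable} if this
holds for all sufficiently large $\lambda$.
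\end{enumerate}
\end{defin}

\begin{remark}\label{univ}
Let $\lambda\geq\kappa$ and let $M'$ be universal over $M\in K_\lambda$. Then
$M\oplus X$ embeds purely into $M'$ for each $X\in K$ of size at most $\lambda$.
So $M'$ is universal, and therefore so is every $\lambda$-limit model. Also,
every Galois-type over $M$ has a representative $(b,N)$ with $N\in K_\lambda$,
hence one with $N=M'$. So there are at most $\lambda$ Galois-types over $M$.
\end{remark}

\section{Relative pure-injective and universal modules}

\begin{defin} Let $M\in K$.
\begin{enumerate}
\item $M$ is \emph{$K$-pure-injective} if, whenever $N_1\leq_pN_2$ are in $K$,
each homomorphism $N_1\to M$ extends to $N_2$. It is
\emph{$\Sigma$-$K$-pure-injective} if all $M^{(I)}$ are $K$-pure-injective.
\item $M$ has the \emph{low-$pp$ descending chain condition} (low dcc) if there
is no infinite chain $\phi_0[M]\supsetneq\phi_1[M]\supsetneq\cdots$ given by
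$pp$-formulas $\phi_n(x)$ with $\phi_0$ low.
\end{enumerate}
\end{defin}

Finite direct sums of $K$-pure-injective modules are $K$-pure-injective. By
extending the identity map, one sees that a $K$-pure-injective module is a
direct summand of each of its pure extensions in $K$.

\begin{lemma}\label{dcc}
If $M\in K$ has the low dcc, then $M$ is $K$-pure-injective.
\end{lemma}
\begin{proof}
Let $N_1\leq_pN_2$ be in $K$ and let $f:N_1\to M$ be a homomorphism. By purity,
$f$ is a partial map from $N_2$ to $M$ that preserves the $pp$-formulas true in
$N_2$. Extend it to a maximal such map $g:D\to M$. It suffices to show that
$D=N_2$, since $g$ preserves linear equations.

Suppose $b\in N_2\setminus D$, and take a low $\psi$ true of $b$. Consider the
sets $\theta[M,g(\bar d)]$, where $\bar d\in D$, $N_2\vDash\theta(b,\bar d)$,
and $\theta(x,\bar y)$ is a $pp$-formula implying $\psi(x)$. Each is non-empty,
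as $g$ preserves $\exists x\,\theta$. So each is a coset of a subgroup defined by
a low formula, namely $\theta(x,\bar 0)$. By the low dcc this family has a
minimal member. The family is closed under finite intersections, so that member
is contained in all the others. Sending $b$ to any of its elements extends $g$,
a contradiction.
\end{proof}

Eilenberg's swindle provides the only isomorphism theorem that we need.

\begin{lemma}\label{swindle}
Any two universal $\Sigma$-$K$-pure-injective modules $U,V\in K_\lambda$ are
isomorphic.
\end{lemma}
\begin{proof}
The module $U^{(\omega)}$ embeds purely into $V$ and is $K$-pure-injective. So
for some $X$,
\[V\cong U^{(\omega)}\oplus X\cong U\oplus U^{(\omega)}\oplus X\cong U\oplus V.\]
By symmetry $U\cong U\oplus V$.
\end{proof}

For $\lambda\geq\kappa$ put $P_\lambda=\bigoplus_FF^{(\lambda)}$, where $F$ runs
over the modules $R^n/R^mH$ presented by the finite matrices $H$ over $R$. Let
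$U_\lambda=\s(P_\lambda)$.

\begin{lemma}\label{explicit}
If all modules in $K$ are $K$-pure-injective, then $U_\lambda$ is a universal
member of $K_\lambda$ for every $\lambda\geq\kappa$.
\end{lemma}
\begin{proof}
Let $N\in K$ have size at most $\lambda$. For each $F$ there are at most
$\lambda$ homomorphisms $F\to N$, so we can choose $\pi:P_\lambda\to N$ whose
restrictions to the copies of $F$ include all of them. These homomorphisms
correspond to the solutions of $H\bar x=0$ in $N$. Hence every solution $\bar b$
in $N$ of a finite homogeneous system lifts along $\pi$ to a solution in
$P_\lambda$.

The lift can be taken in $U_\lambda$. Indeed, each $b_i$ satisfies a low formula
$\psi_i$. Add the equations of the $\psi_i(x_i)$ to the system, with their
quantified variables as new unknowns, and lift $\bar b$ together with its
witnesses.

In particular $\pi$ maps $U_\lambda$ onto $N$. The kernel $Z$ of this surjection
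is pure in $U_\lambda$. To see this, let $H\bar u=\bar z$ with
$\bar u\in U_\lambda$ and $\bar z\in Z$. Lift $\pi(\bar u)$ to a tuple
$\bar v\in U_\lambda$ with $H\bar v=0$. Then $\bar u-\bar v$ solves
$H\bar x=\bar z$ in $Z$. Thus $Z\in K$, so $Z$ is a summand by assumption, and
$U_\lambda\cong Z\oplus N$.

Finally, $U_\lambda$ has size at most $\lambda$, and taking $N\in K_\lambda$
shows that its size is exactly $\lambda$.
\end{proof}

Without the assumption of Lemma \ref{explicit}, a single cardinal will be enough.

\begin{lemma}\label{special}
For $\lambda=\beth_{\kappa^+}$, some $U\in K_\lambda$ is universal and
$K$-pure-injective.
\end{lemma}
\begin{proof}
We use Fact \ref{fo}. Let $W$ be the direct sum of one copy of each module of
size at most $\kappa$, and let $S\equiv W$ be special of cardinality $\lambda$.
As $\cof(\lambda)=\kappa^+$, the module $S$ is pure-injective. Any module $N$ of
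size at most $\lambda$ is elementarily equivalent to a summand of $W$. If $X$ is
a complement of that summand, then $N\oplus X\equiv W$, so $N$ embeds purely
into $S$.

Every homomorphism from a member of $K$ to $S$ has image in $U=\s(S)$. So $U$ is
$K$-pure-injective, and every member of $K$ of size at most $\lambda$ embeds
purely into it. Its size is $\lambda$ because $K_\lambda\neq\emptyset$.
\end{proof}

\section{Limit models and superstability}

\subsection{Existence of limit models}
Let $\lambda\geq\kappa$.

\begin{lemma}\label{build}
If $U\in K_\lambda$ is universal and $M\in K_\lambda$ is $K$-pure-injective,
then $M\oplus U$ is universal over $M$. In particular, if $U$ is universal and
$K$-pure-injective, then $U^{(\omega)}$ is a $\lambda$-limit model.
\end{lemma}
\begin{proof}
A pure extension of $M$ in $K_\lambda$ has the form $M\oplus X$, and $X$ embeds
purely into $U$. For the second claim, use the chain
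$U\leq_pU^2\leq_pU^3\leq_p\cdots$.
\end{proof}

\begin{lemma}\label{lengths}
If there is a $\lambda$-limit model, then there is a universal extension over
each $M\in K_\lambda$. Hence $(\lambda,\alpha)$-limit models exist for all limit
ordinals $\alpha<\lambda^+$.
\end{lemma}
\begin{proof}
Let $M_0\leq_pM_1\leq_pM_2$ begin the chain of a $\lambda$-limit model. As $M_1$
is universal, we may assume $M\leq_pM_1$. Given $M\leq_pN\in K_\lambda$, the
pushout $(M_1\oplus N)/\{(m,-m):m\in M\}$ lies in $K_\lambda$ and is a pure
extension of both $M_1$ and $N$. It embeds purely into $M_2$ over $M_1$, so
$M_2$ is universal over $M$. For the last claim, iterate and take unions at
limit stages.
\end{proof}

\subsection{When the chain condition fails}
In this subsection, suppose that some $A\in K$ fails the low dcc. Fix
$pp$-formulas $\phi_n$, with $\phi_0$ low, that define a strictly descending
chain in $A$, and pick
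\[a_n\in\phi_n[A]\setminus\phi_{n+1}[A]\qquad(n<\omega).\]
Taking conjunctions, we may assume that $\phi_{n+1}$ implies $\phi_n$ in all
modules. Passing to a pure submodule containing the $a_n$, we may assume that
$A$ has size at most $\kappa$.

A \emph{series} in $M$ is a sequence $(c_n)_{n<\omega}$ with $c_n\in\phi_n[M]$.
A \emph{sum} of it in a pure extension $N$ of $M$ is an element $b\in N$ such
that
\[b-\sum_{i<n}c_i\in\phi_n[N]\quad\text{for all }n<\omega.\tag{$*$}\]

\begin{lemma}\label{sum}
If $\lambda\geq\kappa$ and $M\in K_\lambda$, then each series in $M$ has a sum
in some pure extension $N\in K_\lambda$.
\end{lemma}
\begin{proof}
The partial sum $\sum_{i<k}c_i$ satisfies the conditions in $(*)$ for $n\leq k$.
By compactness there is a sum $b$ in some $M^*\succeq M$ of size $\lambda$. The
condition for $n=0$ puts $b$ in $N=\s(M^*)$. As $M\leq_pN\leq_pM^*$, it is a sum
in $N$.
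\end{proof}

\begin{lemma}\label{nonunique}
Uniqueness of limit models fails in every $\lambda\geq\kappa+\aleph_1$.
\end{lemma}
\begin{proof}
Otherwise, by Lemma \ref{lengths}, some module $L$ is both a
$(\lambda,\omega)$-limit model, with chain $(M_n)_{n<\omega}$, and a
$(\lambda,\omega_1)$-limit model, with chain $(N_j)_{j<\omega_1}$.

Embed $M_n\oplus A$ purely into $M_{n+1}$ over $M_n$, and let $c_n$ be the image
of $(0,a_n)$. No element $(m,a_n)$ satisfies $\phi_{n+1}$ in $M_n\oplus A$, as
one sees by projecting to $A$. So by purity
\[c_n\in\phi_n[L]\quad\text{and}\quad c_n\notin M_n+\phi_{n+1}[L].\]
The countably many $c_n$ lie in a single $N_j$, and form a series there. By
Lemma \ref{sum} and universality over $N_j$, this series has a sum $b$ in
$N_{j+1}\leq_pL$. Choose $n$ with $b\in M_n$. Since $c_i\in M_n$ for $i<n$,
\[
c_n=\Big(b-\sum_{i<n}c_i\Big)-\Big(b-\sum_{i\leq n}c_i\Big)
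\in M_n+\phi_{n+1}[L],
\]
a contradiction.
\end{proof}

\begin{lemma}\label{count}
If $\lambda\geq\kappa$ and $\lambda^{\aleph_0}>\lambda$, then $\K$ is not
$\lambda$-stable.
\end{lemma}
\begin{proof}
Let $M=A^{(\lambda)}\in K_\lambda$, and let $a_{n,\alpha}$ be the copy of $a_n$
in the $\alpha$-th summand. For each $\eta:\omega\to\lambda$, Lemma \ref{sum}
gives a sum $b_\eta$ of the series $(a_{n,\eta(n)})_{n<\omega}$ in a pure
extension $N_\eta\in K$. Suppose that $\eta$ and $\nu$ first differ at $n$, and
that $(b_\eta,N_\eta)$ and $(b_\nu,N_\nu)$ have the same Galois-type over $M$.
Then $b_\eta$ is a sum of both series. Subtracting the two instances of $(*)$ at
$n+1$ and using purity gives $a_{n,\eta(n)}-a_{n,\nu(n)}\in\phi_{n+1}[M]$.
Projecting to the summand $\eta(n)$ gives $a_n\in\phi_{n+1}[A]$, which is false.
So there are at least $\lambda^{\aleph_0}$ Galois-types over $M$.
\end{proof}

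\subsection{Superstability}
We add the chain condition to the list as item (8).

\begin{theorem}\label{main}
Under Hypothesis \ref{hyp}, these conditions are equivalent.
\begin{enumerate}
\item $\K$ is superstable.
\item $\K$ has uniqueness of limit models in some $\lambda\geq\kappa^+$.
\item All limit models of $\K$ are $\Sigma$-$K$-pure-injective.
\item All modules in $K$ are $\Sigma$-$K$-pure-injective.
\item All modules in $K$ are $K$-pure-injective.
\item $\K$ has uniqueness of limit models in all $\lambda\geq\kappa$.
\item $\K$ is $\lambda$-stable for all $\lambda\geq\kappa$.
\item All modules in $K$ have the low dcc.
\end{enumerate}
When they hold, the $\lambda$-limit model is $U_\lambda$ for every
$\lambda\geq\kappa$.
\end{theorem}
\begin{proof}
$(8)\Rightarrow(5)$: This is Lemma \ref{dcc}.

$(5)\Rightarrow(4)\Rightarrow(3)$: $K$ is closed under direct sums and contains
the limit models.

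$(3)\Rightarrow(2)$: Let $\lambda=\beth_{\kappa^+}$. There is a $\lambda$-limit
model by Lemmas \ref{special} and \ref{build}. Any two are universal by Remark
\ref{univ}, so they are isomorphic by (3) and Lemma \ref{swindle}.

$(2)\Rightarrow(8)$: This is Lemma \ref{nonunique}.

$(5)\Rightarrow(6),(7)$: Let $\lambda\geq\kappa$. By Lemmas \ref{explicit} and
\ref{build}, $M\oplus U_\lambda$ is universal over $M$ for every
$M\in K_\lambda$, and $U_\lambda^{(\omega)}$ is a $\lambda$-limit model. Remark
\ref{univ} gives $\lambda$-stability. Since (4) holds, Lemma \ref{swindle} shows
that every $\lambda$-limit model is isomorphic to $U_\lambda$.

$(6)\Rightarrow(1)\Rightarrow(2)$: Immediate from the definitions.

$(7)\Rightarrow(8)$: Apply Lemma \ref{count} with $\lambda=\kappa^{+\omega}$,
which satisfies $\lambda^{\aleph_0}>\lambda$ by K\"onig's theorem.
\end{proof}

\section{Torsion abelian groups}

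For $R=\mathbb Z$, the submodule $\s(N)$ is the torsion subgroup
\cite[2.2]{maru} and Hypothesis \ref{hyp} holds. The application that motivated
\cite{source} now follows by exhibiting one chain.

\begin{cor}[{\cite[\S 5]{source}}]
Torsion abelian groups with pure embeddings are stable in some cardinal, but are
not superstable. They are not $\lambda$-stable for any infinite $\lambda$ with
$\lambda^{\aleph_0}>\lambda$.
\end{cor}
\begin{proof}
Stability in $\beth_{\omega_1}$ follows from Lemmas \ref{special}, \ref{build}
and \ref{lengths} and Remark \ref{univ}. For a prime $p$, the low formulas
$px=0\wedge\exists y\,(x=p^ny)$ define a strictly descending chain in
$\bigoplus_{k\geq1}\mathbb Z/p^k\mathbb Z$. So Lemmas \ref{nonunique} and
\ref{count} apply.
\end{proof}

\end{document}
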